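\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\title[Fusion categories of irrational dimension]{On Burnside's theorem and Witt classes for fusion categories of irrational dimension}
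\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Frobenius-Perron dimension of a spherical fusion category is a quadratic irrational, then two positive integers composed of the primes dividing its global dimension differ by $4$. Hence Burnside's theorem for two odd primes $p,q$ extends to Frobenius-Perron dimensions of degree at most $2$, unless $|p^i-q^j|=4$ for some $i,j\geq 0$. In arbitrary degree, we prove that a spherical fusion category of bounded exponent has a weakly integral subcategory whose index is at most a fixed power of the largest ratio between Galois conjugates of its Frobenius-Perron dimension. This is optimal up to the value of the power. We apply these results to Witt classes of modular categories.
\end{abstract}

\maketitle

\section{Introduction}

A fusion category is called \emph{weakly integral} if its Frobenius-Perron dimension is an integer. The prime factorization of this integer has a strong influence on the structure of the category. By the Burnside theorem of Etingof, Nikshych and Ostrik \cite{ENO2}, a fusion category of Frobenius-Perron dimension $p^aq^b$ is solvable. Natale \cite{Na} proved that a non-degenerate braided fusion category of Frobenius-Perron dimension $p^aq^bc$, with $c$ square-free, is weakly group-theoretical. She also located the weakly group-theoretical categories in the Witt group $\W$ of \cite{DMNO}: their classes are products of pointed and Ising classes.

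\medbreak The Witt group is much larger than this subgroup, and its other known elements come from categories of irrational dimension. For such a category $\C$ the global dimension $\dim\C$ is still an algebraic integer, and we let $\pi(\C)$ be the set of primes dividing its norm. It is natural to ask what remains of the theorems above.

They cannot hold as stated. The Fibonacci category has $\pi(\C)=\{5\}$ and the Haagerup categories have $\pi(\C)=\{3,13\}$. A near-group category of type $G+|G|$, with $|G|=n$, has dimension of norm $n^2(n+4)$. The dimensions in these examples are quadratic irrationals, so none of them is solvable.

\medbreak Our first result is that the arithmetic pattern of these examples is forced. If $\C$ is spherical and $\FPdim\C$ is a quadratic irrational, then there is an integer $n\geq1$ such that all prime factors of $n(n+4)$ belong to $\pi(\C)$. See Theorem \ref{four}. There is no hypothesis on the rank, on the fusion rules or on the powers of the primes, and $\C$ need not be pseudo-unitary.

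It follows that the theorems of \cite{ENO2} and \cite{Na} extend to Frobenius-Perron dimensions of degree at most $2$, outside an explicit set of exceptions (Theorems \ref{burnside} and \ref{paqbc}). For two odd primes $p$ and $q$, the exceptions are the pairs for which $|p^i-q^j|=4$ has a solution.

\medbreak Our second result applies in the exceptional cases and in every degree. Put
\[
\Delta(\C)=\max_{\sigma\in\Gal(\overline\Q/\Q)}\frac{\FPdim\C}{\sigma(\FPdim\C)}.
\]
This number depends only on $\FPdim\C$, and it equals $1$ exactly when $\C$ is weakly integral. Every weakly integral fusion subcategory of $\C$ has index at least $\Delta(\C)$. We prove that, when $\C$ is spherical, there is one of index at most $\Delta(\C)^c$, where $c$ depends only on the Frobenius-Schur exponent of $\C$. See Theorem \ref{exponent}. In degree $2$ one may take $c=8|\pi(\C)|+2$, whatever the exponent (Theorem \ref{quad-index}). Thus, when $\pi(\C)$ has at most two elements, $\C$ is solvable up to polynomially bounded index. Theorem \ref{witt} is the corresponding statement for Witt classes.

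\medbreak The fields generated by dimensions, and the subgroups of $\W$ that they define, were studied by Gannon and Schopieray \cite{GS}. The closest recent work is that of Li \cite{Li}, who bounds the index of the largest weakly integral subcategory of a modular category in terms of the rank. Lemmas \ref{conj} and \ref{class} below are essentially contained in his paper, as is the idea of bounding this index by differences of character values. The bounds obtained here do not involve the rank. Meng, Schopieray and Yu \cite{MSY} classified the fusion categories of prime global dimension. The numbers $5$, $p+4$ and $p^2+4$ appear in their Conjecture 6.1, on dimensions of norm $p^2m$ with $m$ square-free.

These results fall short of a classification. We do not determine the categories that occur for an exceptional set of primes. Nor do we prove that the Witt classes of a given exponent generate a finitely generated group.

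\medbreak Section \ref{unit} concerns the Galois conjugates of the unit object, on which all the proofs rest. The two main results are proved in Sections \ref{quadratic} and \ref{bounded}. Section \ref{suff} contains the consequences for solvability and for Witt classes. In Section \ref{small} we decide the quadratic Burnside theorem for all pairs of primes less than $20$.

\section{Preliminaries and notation}

We work over $\mathbb C$ and use \cite{EGNO} as a general reference. Divisibility is understood in the ring of algebraic integers.

\subsection{Dimensions}\label{dims} Let $\C$ be a fusion category. The \emph{index} of a fusion subcategory $\D$ is $\FPdim\C/\FPdim\D$. By \cite[Propositions 8.15 and 8.22]{ENO}, $\FPdim\D$ divides $\FPdim\C$, and $\FPdim\C$ divides $\dim\C$.

The Frobenius-Perron dimensions of objects are real cyclotomic integers, so all their conjugates are real. If $\D$ is weakly integral, it follows that
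\[
\sigma(\FPdim\C)\geq\sigma(\FPdim\D)=\FPdim\D
\]
for all $\sigma$. Hence the index of $\D$ is at least $\Delta(\C)$.

If $\C$ is spherical, its center $\Z(\C)$ is modular, and both of its dimensions are the squares of those of $\C$. In particular $\pi(\Z(\C))=\pi(\C)$ and $\Delta(\Z(\C))=\Delta(\C)^2$. Sphericality is a genuine assumption, by \cite{LZ}.

\subsection{Modular categories} Let $\C$ be modular, with Grothendieck ring $R$, dimensions $d_X\in\mathbb R^\times$, twists $\theta_X$, and unnormalized $S$-matrix $S$. Put $D=\dim\C$. The characters of $R$ are the maps
\[
\chi_W(X)=S_{X,W}/d_W,\qquad W\in\Irr(\C).
\]
They are distinct, they separate the elements of $R$, and their values are algebraic integers. We have $\chi_{W^*}=\overline{\chi_W}$, and $|\chi_W(X)|\leq\FPdim X$ for every object $X$. We denote by $P$ the simple object with $\chi_P=\FPdim$.

The formal codegree of $\chi_W$ is $f_W=\sum_X|\chi_W(X)|^2=D/d_W^2$. Thus $f_\one=D$ and $f_P=\FPdim\C$. If $\tau(x)$ denotes the coefficient of $\one$ in $x\in R$, then
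\begin{equation}\label{trace}
\tau(x)=\sum_W\chi_W(x)/f_W.
\end{equation}
The modular relation \cite[Section 3.1]{BK} gives, on taking absolute values,
\begin{equation}\label{sts}
\Big|\sum_XS_{U,X}\,\theta_X\,S_{X,V}\Big|^2=D\,|S_{U,V}|^2.
\end{equation}
For a fusion subcategory $\B$ with M\"uger centralizer $\B'$, we have $\B''=\B$ and $\FPdim\B\,\FPdim\B'=\FPdim\C$ \cite[Theorems 3.10 and 3.14]{DGNO}.

\subsection{Indicators and the exponent}\label{ind} The \emph{(Frobenius-Schur) exponent} $N$ of a spherical fusion category $\C$ is the order of the twist of $\Z(\C)$. If $\C$ is modular, it is also the order of the twist of $\C$. By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, $\pi(\C)$ is the set of prime divisors of $N$.

Suppose that $\C$ is modular. We shall use three further facts.
\begin{enumerate}
\item[(a)] The entries of $S$ lie in $\Q(\zeta_N)$ \cite[Proposition 5.7]{NS2}.
\item[(b)] The second indicator $\nu_2(X)$ of a simple object is $\pm1$ if $X\cong X^*$, and $0$ otherwise. It is given by Bantay's formula \cite[Theorem 7.5]{NS1}:
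\[
\nu_2(X)=D^{-1}\sum_{U,V}N_{U,V}^X\,d_Ud_V\,(\theta_U/\theta_V)^2.
\]
\item[(c)] For simple objects $X,Z$ and $n\geq1$, there is a rotation operator $E_n$ on $\Hom(Z,X^{\otimes n})$ with $E_n^n=\theta_Z^{-1}\operatorname{id}$, whose trace depends only on $n$ modulo $N$. This trace is the generalized indicator $\nu^Z_{n,1}(X)$, where $Z$ is regarded as an object of $\Z(\C)$ through the braiding \cite[Section 2 and Corollary 5.6]{NS2}.
\end{enumerate}

\subsection{Solvability and Witt classes}\label{known} We write $[\C]$ for the Witt class of a non-degenerate braided fusion category, and $\W_{pt}$ for the subgroup of pointed classes.

A fusion category of Frobenius-Perron dimension $p^aq^b$ is solvable \cite[Theorem 1.6]{ENO2}. A non-degenerate braided fusion category of Frobenius-Perron dimension $p^aq^bc$, with $c$ square-free, is weakly group-theoretical \cite[Theorem 7.4]{Na}. If this dimension is odd, the category is integral \cite[Corollary 3.11]{GN}, and so its class lies in $\W_{pt}$ \cite[Theorem 6.2]{Na}.

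\section{Galois conjugates of the unit object}\label{unit}

In the first three statements of this section, $\C$ is a modular category of exponent $N$. Each $\sigma\in\Gal(\Q(\zeta_N)/\Q)$ determines a permutation $\hat\sigma$ of $\Irr(\C)$ by the rule $\chi_{\hat\sigma W}=\sigma\circ\chi_W$ \cite{CG1}. Since $\sigma$ commutes with complex conjugation, $f_{\hat\sigma W}=\sigma(f_W)$. Put
\[
Y_\sigma=\hat\sigma(\one),\qquad y_\sigma=Y_\sigma^2\in R.
\]
These depend only on the restriction of $\sigma$ to the real subfield.

\begin{lemma}\label{conj} The object $Y_\sigma$ is self-dual, and for all $W$ we have
\[
\chi_W(y_\sigma)=f_W/\sigma(f_W).
\]
These numbers are totally positive units, and $y_\sigma$ is invertible in $R$.
\end{lemma}

\begin{proof} The character $\chi_{Y_\sigma}:X\mapsto\sigma(d_X)$ is real, so $Y_\sigma$ is self-dual. The symmetry of $S$ gives $\chi_W(Y_\sigma)=d_{Y_\sigma}\sigma(d_W)/d_W$. Since $d_{Y_\sigma}^2=D/f_{Y_\sigma}=D/\sigma(D)$, squaring gives the formula. It exhibits $\chi_W(y_\sigma)$ as a totally positive algebraic integer of norm $1$. The determinant of multiplication by $y_\sigma$ on $R$ is therefore a unit of $\mathbb Z$.
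\end{proof}

Let $\B$ be the fusion subcategory generated by the objects $Y_\sigma\otimes Y_\sigma$, and put $\E=\B'$. The index of $\E$ is $\FPdim\B$. Let
\[
A=\{W\in\Irr(\C):\ \chi_W(y_\sigma)=\FPdim y_\sigma\text{ for all }\sigma\}.
\]
By Lemma \ref{conj}, $W\in A$ if and only if $f_P/f_W\in\Q$.

\begin{lemma}\label{class} The category $\E$ is weakly integral. Moreover, let $O$ be $\mathbb Z[\zeta_N]$ or one of its $\p$-adic completions. Suppose that $x\in R\otimes O$ satisfies $\chi_W(x)=\alpha$ for $W\in A$, and $\chi_W(x)=0$ for $W\notin A$. Then $\FPdim\B$ divides $\alpha$ in $O$.
\end{lemma}

\begin{proof} If a character agrees with $\FPdim$ on an object, then it does so on every summand, by the triangle inequality. Hence $W\in A$ if and only if $\chi_W$ agrees with $\FPdim$ on $\B$. The element
\[
e=(\FPdim\B)^{-1}\sum_{X\in\Irr(\B)}(\FPdim X)\,X
\]
satisfies $Xe=(\FPdim X)e$ for $X\in\B$. So $\chi_W(e)$ is $1$ for $W\in A$ and $0$ otherwise. By \eqref{trace}, $\sum_{W\in A}1/f_W=\tau(e)=1/\FPdim\B$.

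Therefore the algebraic integer $\FPdim\E=\sum_{W\in A}f_P/f_W$ is rational. Also $\alpha/\FPdim\B=\tau(x)\in O$.
\end{proof}

As $\FPdim\E$ is rational, we obtain for every $\sigma$
\begin{equation}\label{ratio}
\frac{\FPdim\B}{\sigma(\FPdim\B)}=\frac{f_P}{\sigma(f_P)}=\FPdim y_\sigma\leq\Delta(\C).
\end{equation}

For odd $N$, the observation that Galois symmetry turns Bantay's formula into a fusion coefficient is due, to the best of our knowledge, to Coste and Gannon \cite{CG2}. We prove it in the form that we need.

\begin{proposition}\label{selfdual} Suppose that $N$ is odd, and let $\sigma(\zeta_N^2)=\zeta_N$. Then $y_\sigma$ is the sum of all the self-dual simple objects of $\C$, each with multiplicity one.
\end{proposition}

\begin{proof} Put $g_\pm=\sum_Ud_U\theta_U^{\pm2}U$. By \ref{ind} (b), $\sum_X\nu_2(X)X=D^{-1}g_+g_-$. Replacing $U$ by $U^*$ shows that $\chi_W(g_-)=\overline{\chi_W(g_+)}$.

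Write $Y=Y_\sigma$ and $V=\hat\sigma W$. Since $\sigma(\theta_U^2)=\theta_U$, we have
\[
\sigma(\chi_W(g_+))=\sum_U\chi_Y(U)\,\theta_U\,\chi_V(U).
\]
By \eqref{sts}, the squared absolute value of this number is
\[
\frac{D\,|S_{Y,V}|^2}{d_Y^2d_V^2}=f_Y\,\chi_V(y_\sigma)=\sigma\big(D\,\chi_W(y_\sigma)\big).
\]
Applying $\sigma^{-1}$ gives $\chi_W(g_+g_-)=D\,\chi_W(y_\sigma)$ for every $W$. Hence $y_\sigma=\sum_X\nu_2(X)X$. The coefficients of $y_\sigma$ are non-negative, so $\nu_2(X)=1$ for every self-dual simple object $X$.
\end{proof}

The next lemma allows us to pass from modular categories to spherical ones.

\begin{lemma}\label{center} Let $\C$ be a fusion category. If $\Z(\C)$ has a weakly integral fusion subcategory of index $m$, then $\C$ has one of index at most $m$.
\end{lemma}

\begin{proof} Let $\E\subseteq\Z(\C)$ be the given subcategory, and let $\D\subseteq\C$ be the fusion subcategory generated by its image under the forgetful functor. The functor $\E\to\D$ is dominant, so $\D$ is weakly integral \cite[Section 2.1]{Na}.

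Let $I$ and $J$ be the right adjoints of $\Z(\C)\to\C$ and $\E\to\D$. Then $J(\one)$ is a subobject of $I(\one)$. By \cite[Lemma 6.2.4]{EGNO},
\[
\frac{\FPdim\E}{\FPdim\D}=\FPdim J(\one)\leq\FPdim I(\one)=\FPdim\C.
\]
Since $\FPdim\E=(\FPdim\C)^2/m$, the lemma follows.
\end{proof}

\section{Fusion categories of quadratic dimension}\label{quadratic}

Let $\C$ be a modular category such that $K=\Q(\FPdim\C)$ is a quadratic field. We write $a\mapsto a'$ for the nontrivial automorphism of $K$, $\Nm a=aa'$, and $\Delta=\Delta(\C)$.

If $\sigma$ fixes $K$, then $\FPdim y_\sigma=1$. So $Y_\sigma$ is invertible and self-dual, and $y_\sigma=\one$. By Lemma \ref{conj}, $\sigma$ fixes every $f_W$. Thus $f_W\in K$ for all $W$.

It follows that the elements $y_\sigma$, for $\sigma$ nontrivial on $K$, are all equal to one element $y\in R$. Its character values are
\[
\lambda_W=\chi_W(y)=f_W/f_W'.
\]
They are positive units of norm $1$, their set is closed under inversion, and the largest is $\lambda_P=\Delta>1$. The ratios $\lambda_W/\lambda_V$ therefore generate an infinite cyclic group. Let $\xi>1$ be its generator, and write $\Delta^2=\xi^\ell$. Then $\xi'=\xi^{-1}$, and
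\begin{equation}\label{spectrum}
\lambda_W\in\{\Delta\xi^{-j}:\ 0\leq j\leq\ell\}\qquad\text{for all }W.
\end{equation}

\begin{proposition}\label{order} With this notation, the following hold.
\begin{enumerate}
\item[(i)] $\FPdim\B$ divides $(\xi-1)(\xi^2-1)\cdots(\xi^\ell-1)$.
\item[(ii)] If $2\notin\pi(\C)$, then $\xi-1$ divides $\dim\C$, and $\Nm(\xi-1)=-n(n+4)$ for some integer $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof} We have $A=\{W:\lambda_W=\Delta\}$. By \eqref{spectrum}, Lemma \ref{class} applies to $x=\prod_{j=1}^\ell(y-\Delta\xi^{-j})$. Since $\Delta$ and $\xi$ are units, this proves (i).

Suppose that $2\notin\pi(\C)$, so that $N$ is odd. Let $Y=Y_\rho$, where $\rho$ is nontrivial on $K$. This is a self-dual simple object different from $\one$. Hence the element $y_\sigma$ of Proposition \ref{selfdual} is not $\one$, and so it equals $y$. Thus $Y$ occurs in $y$ exactly once, that is, $\tau(yY)=1$. As $\tau(Y)=0$, formula \eqref{trace} gives
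\[
D=D\,\tau\big((y-\Delta)Y\big)=\sum_Wd_W^2\,\chi_W(Y)\,(\lambda_W-\Delta).
\]
By \eqref{spectrum}, every term on the right is divisible by $\xi-1$. Hence so is $D$.

Next, $\C$ has no invertible object of order $2$, by \ref{dims}. So $Y_\sigma=\one$ whenever $\sigma$ fixes $K$. This means that $d_W\in K$ for all $W$. Consequently
\[
\lambda_W/\lambda_\one=(d_W'/d_W)^2
\]
is the square of an element of $K$ of norm $1$. The same is then true of $\xi$. Write $\xi=\eta^2$, with $\eta\in K$, $\Nm\eta=1$ and $\eta>1$. The element $\eta$ is an algebraic integer, so its trace $t=\eta+\eta^{-1}$ is an integer, and $t\geq3$. Finally,
\[
\Nm(\xi-1)=2-\eta^2-\eta^{-2}=4-t^2,
\]
and we take $n=t-2$.
\end{proof}

\begin{theorem}\label{four} Let $\C$ be a spherical fusion category whose Frobenius-Perron dimension is a quadratic irrational. Then there is an integer $n\geq1$ such that every prime factor of $n(n+4)$ belongs to $\pi(\C)$.

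If $\C$ is modular and $2\notin\pi(\C)$, then $\dim\C\in\Q(\FPdim\C)$, and $n$ can be chosen so that $n(n+4)$ divides $\Nm(\dim\C)$.
\end{theorem}

\begin{proof} The second assertion follows from Proposition \ref{order} (ii) by taking norms.

For the first, take $n=4$ if $2\in\pi(\C)$. Suppose that $2\notin\pi(\C)$. The two conjugates of $\FPdim\C$ are positive and distinct, so $\FPdim\Z(\C)=(\FPdim\C)^2$ is again a quadratic irrational. Now apply the second assertion to $\Z(\C)$.
\end{proof}

\begin{remark}\label{near} A near-group category of type $G+|G|$, with $|G|=n$, has Frobenius-Perron dimension $n(2+d)$, where $d^2=n+nd$. This is a quadratic irrational of norm $n^2(n+4)$. So the converse of the first assertion of Theorem \ref{four} holds for every $n$ for which a unitary category of this type exists. Such categories are constructed for $n\leq13$ in \cite{Iz,EG}. The case $n=1$ is the Fibonacci category.
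\end{remark}

We now use part (i) of Proposition \ref{order}, which needs no assumption on parity.

\begin{theorem}\label{quad-index} Let $\C$ be a spherical fusion category whose Frobenius-Perron dimension has degree at most $2$ over $\Q$, and let $s=|\pi(\C)|$. Then $\C$ has a weakly integral fusion subcategory of index at most $\Delta(\C)^{8s+2}$. If $\C$ is modular, then $\FPdim\B\leq\Delta(\C)^{4s+1}$.
\end{theorem}

\begin{proof} By Lemmas \ref{class} and \ref{center}, it is enough to prove the last assertion. If $\FPdim\C$ is rational, then $\B$ is trivial. So we may use the notation above.

Let $\p$ be a prime of $K$ above $p$, with valuation $v$ normalized by $v(p)=1$. For $m\geq1$, the ideal $(\xi^m-1)$ is Galois stable, because $\xi'=\xi^{-1}$. Hence
\begin{equation}\label{liouville}
p^{v(\xi^m-1)}\leq|\Nm(\xi^m-1)|^{1/2}\leq\xi^{m/2}.
\end{equation}

Let $e$ be the order of $\xi$ modulo $\p$, and put $a_i=v(\xi^{ep^i}-1)$ and $a_{-1}=0$. Then $v(\xi^j-1)=0$ if $e\nmid j$, while $v(\xi^j-1)=a_i$ if $j=ep^ik$ with $p\nmid k$. Proposition \ref{order} (i) gives
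\begin{equation}\label{sum}
v(\FPdim\B)\leq\sum_{i\geq0}\Big\lfloor\frac{\ell}{ep^i}\Big\rfloor(a_i-a_{i-1}).
\end{equation}
By \eqref{liouville}, each of the terms with $i=0,1,2$ is at most $\log(\xi^{\ell/2})/\log p=\log\Delta/\log p$.

The $a_i$ increase strictly and lie in $\frac12\mathbb Z$. Thus $a_2\geq\frac32>\frac1{p-1}$, and so $a_i-a_{i-1}=1$ for $i\geq3$. The remaining terms of \eqref{sum} therefore add up to at most $\ell/(p^2(p-1))$. Since $\xi+\xi^{-1}\geq3$, we have $\xi>2$, and
\[
p^{\ell/(p^2(p-1))}\leq2^{\ell/4}\leq\xi^{\ell/2}=\Delta.
\]
Altogether $p^{v(\FPdim\B)}\leq\Delta^4$.

Only primes in $\pi(\C)$ divide the norm of $\FPdim\B$, so $\Nm(\FPdim\B)\leq\Delta^{8s}$. By \eqref{ratio}, $(\FPdim\B)^2=\Delta\cdot\Nm(\FPdim\B)$. This proves the theorem.
\end{proof}

\section{Fusion categories of bounded exponent}\label{bounded}

In higher degree the character values of the $y_\sigma$ lie in a group of units of higher rank, and using one linear factor for each value no longer gives a polynomial bound. We shall instead separate characters by the coordinates of these units in a fixed basis. The coordinates are realized in the Grothendieck ring by $p$-adic logarithms.

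The following lemma makes the construction uniform in the category. Its proof adapts the congruence for indicators that underlies the Cauchy theorem in \cite{BNRW}.

\begin{lemma}\label{frob} Let $\C$ be a modular category of exponent $N$ and let $p$ be a prime. There is an integer $M\geq1$, depending only on $N$ and $p$, such that $x^M\in1+p^2R$ for every invertible element $x$ of $R$.
\end{lemma}

\begin{proof} Choose $1\leq k<l$ with $p^k\equiv p^l\pmod N$, and fix a homomorphism from the ring of algebraic integers to $\overline{\mathbb F}_p$. Let $X$ and $Z$ be simple, and let $\vartheta$ be the image of $\theta_Z^{-1}$.

Let $n$ be a power of $p$. Then $\vartheta$ has a unique $n$-th root $\vartheta^{1/n}$ in $\overline{\mathbb F}_p$, and all the eigenvalues of the operator $E_n$ of \ref{ind} (c) reduce to it. So the trace of $E_n$ reduces to
\[
\dim\Hom(Z,X^{\otimes n})\cdot\vartheta^{1/n}.
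\]
The trace is the same for $n=p^k$ and $n=p^l$. So is $\vartheta^{1/n}$, because the order of $\vartheta$ divides $N$ and is prime to $p$. Hence $X^{p^k}\equiv X^{p^l}\pmod{pR}$.

Raising to the $p$-th power is additive in the commutative ring $R/pR$. Thus $x^{p^k}\equiv x^{p^l}\pmod{pR}$ for all $x\in R$. If $x$ is invertible, then $x^{p^l-p^k}\in1+pR$, and we may take $M=p(p^l-p^k)$.
\end{proof}

We shall use Brumer's theorem \cite{Br}, which is Leopoldt's conjecture for abelian fields, in the following form. Let $L$ be a real abelian field of degree $g$, embedded in $\overline\Q_p$, and let $\epsilon_1,\dots,\epsilon_{g-1}$ be multiplicatively independent units of $L$. Then the matrix of $p$-adic logarithms
\[
\big(\log_p\sigma(\epsilon_i)\big)_{\sigma\in\Gal(L/\Q),\ 1\leq i\leq g-1}
\]
has rank $g-1$.

\begin{theorem}\label{exponent} For every $N\geq1$ there is a constant $c(N)$ with the following property. Every spherical fusion category $\C$ of exponent $N$ has a weakly integral fusion subcategory $\D$ such that
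\[
\Delta(\C)\leq\frac{\FPdim\C}{\FPdim\D}\leq\Delta(\C)^{c(N)}.
\]
If $\C$ is modular, one may take $\D=\E$.
\end{theorem}

\begin{proof} The lower bound was noted in \ref{dims}. By Lemmas \ref{class} and \ref{center}, it is enough to bound $\FPdim\B$ when $\C$ is modular. Put $\Delta=\Delta(\C)$. The constants $c_1,c_2,c_3$ below depend only on $N$.

Let $L=\Q(\zeta_N)\cap\mathbb R$, $\Gamma=\Gal(L/\Q)$ and $g=|\Gamma|$. All the $f_W$ lie in $L$. Fix a basis $\epsilon_1,\dots,\epsilon_{g-1}$ of the group of positive units of $L$. Define
\[
w=\prod_{\sigma\in\Gamma}y_\sigma,\qquad u_W=\chi_W(w)=\frac{f_W^{\,g}}{\Nm_{L/\Q}(f_W)},\qquad w_\sigma=w\,y_\sigma^{-g}.
\]
By Lemma \ref{conj}, $u_W$ is a totally positive unit of $L$, the element $w_\sigma$ is invertible in $R$, and
\begin{equation}\label{wsigma}
\chi_W(w_\sigma)=\sigma(u_W).
\end{equation}

Write $u_W/u_P=\prod_i\epsilon_i^{m_i(W)}$, with $m_i(W)\in\mathbb Z$. If $W\in A$, then $u_W=u_P$. The converse also holds, since $\chi_W(y_\sigma)$ is the positive $g$-th root of $u_W/\sigma(u_W)$. Therefore
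\begin{equation}\label{A}
W\in A\iff m_i(W)=0\text{ for all }i.
\end{equation}

Every conjugate of $u_W$ is a character value of $w$, so it is at most $\FPdim w\leq\Delta^g$. The product of the $g$ conjugates is $1$. Hence $|\log\sigma(u_W)|\leq g^2\log\Delta$ for all $\sigma$ and $W$. By Dirichlet's unit theorem there is a constant $c_1$ such that
\begin{equation}\label{box}
|m_i(W)|\leq n:=\lfloor c_1\log\Delta\rfloor\qquad\text{for all }i\text{ and }W.
\end{equation}

Let $p$ divide $N$, and let $O$ be the completion of $\mathbb Z[\zeta_N]$ at a prime $\p$ above $p$. Take $M$ as in Lemma \ref{frob}. Then $w_\sigma^M\in1+p^2R$, so the logarithmic series defines an element $\log(w_\sigma^M)$ of $R\otimes\mathbb Z_p$. Put
\[
a_\sigma=\log(w_\sigma^M)-\chi_P\big(\log(w_\sigma^M)\big)\in R\otimes O.
\]
By \eqref{wsigma},
\[
\chi_W(a_\sigma)=M\sum_im_i(W)\log_p\sigma(\epsilon_i).
\]
The matrix $(M\log_p\sigma(\epsilon_i))$ does not depend on $\C$. By Brumer's theorem it has a left inverse over $O[1/p]$. Clearing denominators, we obtain an integer $c_2\geq0$ and $O$-linear combinations $z_1,\dots,z_{g-1}$ of the $a_\sigma$ such that
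\[
\chi_W(z_i)=p^{c_2}m_i(W)\qquad\text{for all }W.
\]
The same $c_2$ can be used for the finitely many primes $\p$ above divisors of $N$.

Consider the element
\[
x=\prod_{i=1}^{g-1}\prod_{j=1}^{n}\big(p^{2c_2}j^2-z_i^2\big)\in R\otimes O.
\]
By \eqref{A} and \eqref{box}, $\chi_W(x)=0$ for $W\notin A$, whereas $\chi_W(x)=(p^{c_2n}\,n!)^{2(g-1)}$ for $W\in A$. The power of $p$ in $n!$ is at most $n$. So Lemma \ref{class} shows that $\FPdim\B$ divides $p^{c_3n}$ in $O$, where $c_3=2(g-1)(c_2+1)$.

At the primes not dividing $N$, the number $\FPdim\B$ is a unit, by \ref{dims} and the Cauchy theorem. Hence $\FPdim\B$ divides $N^{c_3n}$. Taking norms, some conjugate of $\FPdim\B$ is at most $N^{c_3n}$. Now \eqref{ratio} gives
\[
\FPdim\B\leq\Delta\,N^{c_3n}\leq\Delta^{1+c_1c_3\log N}.\qedhere
\]
\end{proof}

\begin{remark} One cannot take $c(N)=1$. The $m$-th Deligne power of the Fibonacci category has exponent $5$ and no nontrivial weakly integral subcategory. Its dimension is $(\sqrt5\,\phi)^m$ and its $\Delta$ is $\phi^{2m}$, where $\phi$ is the golden ratio.
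\end{remark}

\section{Sufficient conditions for solvability and for a Witt class to be pointed}\label{suff}

We first give the extension of Burnside's theorem.

\begin{theorem}\label{burnside} Let $p\neq q$ be primes, and let $\C$ be a spherical fusion category of exponent $N$ whose global dimension has norm $p^aq^b$.
\begin{enumerate}
\item[(i)] $\C$ has a solvable fusion subcategory of index at most $\Delta(\C)^{c(N)}$.
\item[(ii)] If $\FPdim\C$ has degree at most $2$, then $\C$ has a solvable fusion subcategory of index at most $\Delta(\C)^{18}$.
\item[(iii)] If $\FPdim\C$ has degree at most $2$, $p$ and $q$ are odd, and $|p^i-q^j|\neq4$ for all $i,j\geq0$, then $\C$ is solvable.
\end{enumerate}
\end{theorem}

\begin{proof} A weakly integral subcategory of $\C$ has Frobenius-Perron dimension of the form $p^iq^j$, so it is solvable. Parts (i) and (ii) thus follow from Theorems \ref{exponent} and \ref{quad-index}.

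For (iii), it suffices to show that $\FPdim\C$ is rational. Otherwise Theorem \ref{four} gives $n\geq1$ such that $n$ and $n+4$ have no prime factors other than $p$ and $q$. They are odd, hence coprime. So either $n=1$ and $5\in\{p,q\}$, or one of them is a power of $p$ and the other a power of $q$. In both cases $|p^i-q^j|=4$ has a solution, contrary to the hypothesis.
\end{proof}

The next theorem extends \cite[Theorem 7.4]{Na} in odd dimension.

\begin{theorem}\label{paqbc} Let $m=p^aq^bc$ be odd, where $p$ and $q$ are primes and $c$ is square-free. Assume that $m^2$ has no divisor of the form $n(n+4)$ with $n\geq1$. Let $\C$ be a modular category such that $\dim\C$ divides $m$ and $\FPdim\C$ has degree at most $2$. Then $\C$ is integral and weakly group-theoretical, and $[\C]\in\W_{pt}$.
\end{theorem}

\begin{proof} If $\FPdim\C$ were irrational, Theorem \ref{four} would give a number $n(n+4)$ dividing $\Nm(\dim\C)$, and hence $m^2$. So $\FPdim\C$ is an integer. It divides $m$, and the results quoted in \ref{known} apply.
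\end{proof}

Without any assumption on the degree, the Witt class is still controlled by the single number $\FPdim\C$.

\begin{theorem}\label{witt} Let $\C$ be a modular category of odd exponent $N=p^aq^b$. There is a non-degenerate braided fusion category $\D$ such that
\[
[\C]\in[\D]\,\W_{pt}\qquad\text{and}\qquad\FPdim\D\leq\Delta(\C)^{c(N)}.
\]
If $\FPdim\C$ has degree at most $2$, then also $\FPdim\D\leq\Delta(\C)^9$.
\end{theorem}

\begin{proof} The symmetric category $\B\cap\E$ is the M\"uger center of both $\B$ and $\E$. Its dimension is odd, so it is Tannakian, say $\B\cap\E\cong\Rep G$.

Let $\C^0_G$ be the de-equivariantization of its centralizer. This category is non-degenerate, it has Frobenius-Perron dimension $\FPdim\C/|G|^2$, and it is Witt equivalent to $\C$ \cite[Sections 3 and 4]{Na}. The de-equivariantizations $\B_G$ and $\E_G$ are non-degenerate subcategories of $\C_G^0$ that centralize each other. The product of their dimensions is $\FPdim\C^0_G$. Hence $\C^0_G\cong\B_G\boxtimes\E_G$, by \cite[Theorem 3.13]{DGNO}.

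By Lemma \ref{class}, $\FPdim\E_G$ is an odd integer of the form $p^iq^j$. So $[\E_G]\in\W_{pt}$, by \ref{known}. We take $\D=\B_G$ and apply Theorems \ref{exponent} and \ref{quad-index}.
\end{proof}

\begin{remark} The restriction on the degree in Theorem \ref{four} and Theorem \ref{burnside} (iii) cannot be relaxed. The adjoint subcategory of $\C(\mathfrak{sl}_2,5)$ has cubic dimension of norm $49$, and no two powers of $7$ differ by $4$.
\end{remark}

\section{Fusion categories with small prime divisors}\label{small}

The condition in Theorem \ref{burnside} (iii) can often be checked by a congruence. For small primes this gives a complete answer.

\begin{theorem} Let $p<q<20$ be primes. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a non-solvable spherical fusion category $\C$ such that $\pi(\C)\subseteq\{p,q\}$ and $\FPdim\C$ has degree at most $2$.
\item[(ii)] The set $\{p,q\}$ contains $2$ or $5$, or it is one of $\{3,7\}$, $\{3,13\}$, $\{7,11\}$, $\{13,17\}$.
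\end{enumerate}
\end{theorem}

\begin{proof} The unitary near-group categories of Remark \ref{near} with $n=4,1,3,9,7,13$ have $\pi(\C)$ equal to $\{2\}$, $\{5\}$, $\{3,7\}$, $\{3,13\}$, $\{7,11\}$, $\{13,17\}$, respectively. Their dimensions are irrational, so they are not solvable. Thus (ii) implies (i).

Eleven pairs remain.
\begin{itemize}
\item For the six pairs contained in $\{3,11,17,19\}$, all powers of $p$ and $q$ are $1$ or $3$ modulo $8$.
\item For the three pairs contained in $\{7,13,19\}$, they are $1$ modulo $3$.
\item For $\{7,17\}$, they are $\pm1$ modulo $8$.
\item For $\{11,13\}$, they are $\pm1$ modulo $12$.
\end{itemize}
In each case $|p^i-q^j|\neq4$, and Theorem \ref{burnside} (iii) shows that (i) fails.
\end{proof}

\end{document}
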